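\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\gH{\mathfrak H}
\def\gN{\mathfrak N}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\cV{\mathcal V}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cA{\mathcal A}
\def\sJ{\mathsf J}
\def\a{\alpha}
\def\l{\lambda}
\def\s{\sigma}
\def\e{\varepsilon}
\def\t{\theta}
\def\wt{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square-integrable solutions at all real points]
{Sturm--Liouville equations with square-integrable solutions at all real points.
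Stable and generic pure point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l$ be an arbitrary Sturm--Liouville expression with one regular and one limit point endpoint. We show that there is a smooth potential $V$ of arbitrarily small supremum norm such that $l[y]+Vy=\l y$ has a square-integrable solution for every real $\l$. The potential can be chosen so that this property, and with it the pure point spectrum of all self-adjoint extensions, survives every perturbation with a prescribed, arbitrarily slow rate of decay. Thus counterexamples to the conjecture of Hartman and Wintner are uniformly dense among all expressions with essential spectrum. We also show that for a generic bounded $V$ all self-adjoint extensions have pure point spectrum simultaneously, although the hypothesis of Hartman and Wintner fails at a generic point of the essential spectrum. Finally, we prove that their conjecture is true for recurrent, in particular for almost periodic, potentials.
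\end{abstract}

\maketitle

\section{Introduction}
Let $-\infty<a<b\le\infty$ and let
\begin{equation}\label{1.1}
l[y]=\frac1w\bigl(-(py')'+qy\bigr),\qquad p,w>0,\quad q=\overline q,\quad \tfrac1p,\,q,\,w\in L_{1,\rm loc}[a,b),
\end{equation}
be in the limit point case at $b$. Let $L_0$ be the minimal operator in $\gH=L_2((a,b),w\,dx)$, so that $\gN_\l(L_0)=\Ker(L_0^*-\l)$ consists of the square-integrable solutions of $l[y]=\l y$. Its dimension is at most one, and it equals one outside the essential spectrum. Hartman and Wintner \cite{HW} asked what can be said about the spectrum in an open interval $I\subset\bR$ if
\begin{equation}\label{1.2}
\dim\gN_\l(L_0)=1,\qquad \l\in I.
\end{equation}
The known answer, which goes back to their paper, is the statement

\smallskip
(s) every self-adjoint extension of $L_0$ has pure point spectrum in $I$, and its spectrum is nowhere dense in $I$.
\smallskip

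\noindent Versions of (s) for expressions of higher order were given by Weidmann \cite{Wei} and by Sun, Wang and Zettl \cite{SWZ}. Mogilevskii \cite{Mog} proved it for all simple symmetric operators with equal finite deficiency indices.

Hartman and Wintner conjectured that \eqref{1.2} forces the spectrum in $I$ to be discrete. This was disproved by Remling \cite{Rem}, who showed that every closed nowhere dense set can occur as the essential spectrum. Another counterexample is contained in \cite{Mog}. Both constructions prescribe a spectral measure and then appeal to inverse spectral theory. They therefore leave open the corresponding questions about the coefficients. For which equations does the conjecture fail, and for which is it true? Is the conclusion (s), which concerns all boundary conditions at once, exceptional or typical? We give the following answers.

(A) \emph{The conjecture fails densely} (Theorem \ref{main}). For every expression \eqref{1.1} and every $\e>0$ there is a smooth real function $V$ with $\sup|V|<\e$ such that $l+V$ satisfies \eqref{1.2} with $I=\bR$. Moreover, given any positive function $g$ which tends to zero at $b$, one can choose $V$ so that the same holds for $l+V+W$ for all real $W=O(g)$.

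The essential spectrum moves by less than $\e$ under the perturbation $V$. Hence no condition on the coefficients which tolerates uniformly small smooth perturbations of $q/w$ can save the conjecture, unless it already excludes essential spectrum. For $l[y]=-y''$ we obtain an arbitrarily small potential with a square-integrable solution at every real point and with essential spectrum $\e$-dense in $[0,\infty)$. The case of two singular endpoints is treated in Corollary \ref{two}.

(B) \emph{The conclusion {\rm(s)} is generic} (Theorem \ref{gen}). For every expression \eqref{1.1} there is a dense $G_\delta$ set of bounded potentials $V$ such that $l+V$ has pure point spectrum for every boundary condition, with at most one eigenvalue in the essential spectrum. This does not follow from (A) and the theorem of Hartman and Wintner. Indeed, for generic $V$ there is no square-integrable solution at a generic point of the essential spectrum.

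(C) \emph{The conjecture is true for recurrent potentials} (Theorem \ref{rec}). It holds for $-y''+qy$ if $q$ is a local $L_2$ limit of its own translates to infinity. This covers all almost periodic potentials and almost every sample of a stationary random potential with locally square integrable paths.

For comparison, recall that point spectrum which is dense in an interval is always unstable: it becomes singular continuous for a generic boundary condition, by the theorem of Gordon \cite{Gor} and of del Rio, Makarov and Simon \cite{DMS}. Accordingly, stability theorems for decaying perturbations such as those of Kiselev, Last and Simon \cite{KLS} refer to almost every boundary condition. The result closest to (B) is the recent theorem of Avila and Damanik \cite{AD} that a generic bounded potential on $\bZ$ has pure point spectrum and Cantor essential spectrum. There each potential gives one operator. In (B) an uncountable family of operators is controlled without exception, and nothing is assumed about the size or regularity of $p,q,w$ beyond \eqref{1.1}. We do not consider expressions of higher order.

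We end with a few words on the method. Both (A) and (B) rest on Theorem \ref{sep}: arbitrarily close to any potential there are two potentials whose essential spectra are disjoint on a given compact set. To prove it we cut $[a,b)$ into cells on which the equation obeys universal estimates, produce uniformly localized eigenfunctions, and then move their eigenvalues in small groups into sets supplied by a random colouring. Several ingredients are borrowed. Chaining barriers for different energies is an idea of Avila \cite{Av}. Joining blocks with large transfer matrices by small rotations, the semicontinuity scheme in (B) and the removal of isolated points of the essential spectrum all appear in \cite{AD}. Proposition \ref{loc} uses a deterministic form of multiscale analysis \cite{DK} and Wegner's averaging \cite{Weg}. The treatment of $W$ in (A) is related to Howland's perturbation theory of point spectra \cite{How}.

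\section{Preliminaries}
Unless stated otherwise, $l$ is the expression \eqref{1.1}, limit point at $b$. We denote by $\cV$ the real space $L_\infty(a,b)$ with the supremum norm $\|V\|$ and call its elements potentials. ``Smooth'' means of class $C^\infty[a,b)$. The symbol $\|\cdot\|_2$ applied to a matrix or an operator is the Hilbert--Schmidt norm. We put $[f,h]=f\,ph'-pf'\,h$, so that $[f,h]'=(h\,l[f]-f\,l[h])w$.

For $V\in\cV$ the self-adjoint extensions of $L_0+V$ are the operators $H_V^\a$, $\a\in\bR/\pi\bZ$, defined by $\cos\a\, y(a)=\sin\a\,(py')(a)$. We write $H_V=H_V^0$ and denote their common essential spectrum by $\Sigma(V)$. The following facts are standard (see \cite{Wei,Zet}).

(F1) Every point of $\Sigma(V)$ is within $\|V-U\|$ of $\Sigma(U)$. Inserting a Dirichlet condition at an interior point changes the number of eigenvalues in an interval free of essential spectrum by at most one.

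(F2) The Weyl function $m_V(z)=(py')(a)/y(a)$, where $y$ is the square-integrable solution, is meromorphic in $\bC\setminus\Sigma(V)$. On $\bR\setminus\Sigma(V)$ one has $m_V=\cot\t_V$, where $\t_V$ is a real analytic map into $\bR/\pi\bZ$ with $\t_V'\ne0$. A real point $\l\notin\Sigma(V)$ is an eigenvalue of $H_V^\a$ if and only if $\t_V(\l)=\a$.

(F3) Let $\varphi_\a(\cdot,z)$ solve $l[y]+Vy=zy$ with $y(a)=\sin\a$, $(py')(a)=\cos\a$. It is entire in $z$ of order at most $1/2$, uniformly on compact subsets of $[a,b)$. The transform $f\mapsto\int f\varphi_\a(\cdot,\l)w\,dx$ is unitary from $\gH$ onto $L_2(\mu_V^\a)$ and diagonalizes $H_V^\a$. Here $\mu_V^\a$ is the spectral measure. An eigenvalue $\l$ has mass $\|\varphi_\a(\cdot,\l)\|^{-2}$.

(F4) If $\a_j\to\a$ and $V_j\to V$ boundedly almost everywhere, then the Weyl functions converge off the real axis, and hence $\mu_{V_j}^{\a_j}\to\mu_V^\a$ vaguely.

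We use (s) in the following form. It applies to minimal operators with a regular endpoint, since these are simple.

\begin{theorem}[{\cite[Theorem 3.5]{Mog}}]\label{mog}
Let $A$ be a simple symmetric densely defined operator with $n_\pm(A)=d<\infty$, and let $\dim\Ker(A^*-\l)=d$ for all $\l$ in an open interval $I$. Then each self-adjoint extension of $A$ has no continuous spectrum in $I$, and its spectrum is nowhere dense in $I$.
\end{theorem}

Next we introduce the cells. Let $u,v$ be real solutions of $l[y]=0$ with $[u,v]=1$, and let $M(c,d)$ be their Gram matrix in $L_2((c,d),w\,dx)$. It is positive definite and increases continuously with $d$, starting from $0$. Its trace tends to infinity as $d\to b$ by the limit point assumption, and therefore so does its determinant. Hence there are points $a=x_0<x_1<\cdots$ with $\det M(x_n,x_{n+1})=1$, and $x_n\to b$. We call $\Delta_n=[x_n,x_{n+1})$ the $n$th \emph{cell}, denote its indicator by $\chi_n$, and put $|f|_n=\|\chi_nf\|$.

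For a finite interval $\Lambda$ of nonnegative integers, $\s_\Lambda(V)$ is the spectrum of $l+V$ on $\bigcup_{n\in\Lambda}\Delta_n$ with Dirichlet conditions. We put $B(n,r)=\{m\in\bZ:m\ge0,\ |m-n|\le r\}$. We also fix smooth functions $0\le\zeta_n\le1$ equal to $0$ on $[a,x_n]$ and to $1$ on $[x_{n+1},b)$.

The solutions $\mathbf u_n=(u_n,v_n)^\top=M(x_n,x_{n+1})^{-1/2}(u,v)^\top$ are orthonormal on $\Delta_n$ and satisfy $[u_n,v_n]=1$. If $f$ and $pf'$ are absolutely continuous, the vector $Y=([f,v_n],[u_n,f])^\top$ satisfies
\begin{equation}\label{2.1}
f=\mathbf u_n^\top Y,\qquad Y'=-w\,l[f]\,\sJ\mathbf u_n,\qquad \sJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
We write $Y_n(f)=Y(x_n)$ and note that $\det(Y_n(f),Y_n(h))=[f,h](x_n)$. In the rest of this section $C$ denotes constants which depend only on $R$.

\begin{lemma}\label{cell}
1) If $\|P\|\le R$ and $l[y]+Py=0$, then $C^{-1}|Y_n(y)|\le|y|_n\le C|Y_n(y)|$.

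2) Let $\|V\|\le R$, and let $E$ be the spectral projection for $[-R,R]$ of a self-adjoint realization of $l+V$ on an interval containing $\Delta_n$. Then $\|\chi_nE\|_2\le C$. In particular, $\s_\Lambda(V)\cap[-R,R]$ has at most $C|\Lambda|$ points.

3) If $g\in\cV$ tends to zero at $b$, then $g(H_V-i)^{-1}$ is compact, and so $\Sigma(V+g)=\Sigma(V)$.
\end{lemma}
\begin{proof}
By \eqref{2.1} we have $f=\mathbf u_n^\top Y_n(f)+K_nl[f]$ on $\Delta_n$, where $K_n$ is the Volterra operator with kernel $-\mathbf u_n(x)^\top\sJ\mathbf u_n(t)$. Orthonormality gives $\|K_n\|_2=1$, and shows that the first term has norm $|Y_n(f)|$. In 1) this yields $|Y_n(y)|\le(1+R)|y|_n$. The opposite estimate follows from \eqref{2.1} and Gronwall's inequality, because $\int_{\Delta_n}|\mathbf u_n|^2w=2$.

On the range of $E$ one has $\|l[f]\|\le2R\|f\|$. Thus $\chi_nE$ is the sum of an operator of Hilbert--Schmidt norm at most $2R$ and an operator of rank at most two and norm at most $1+2R$. This proves 2). Letting $R\to\infty$ we see that $\chi_n(H_V-i)^{-1}$ is compact, and 3) follows.
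\end{proof}

\begin{lemma}\label{smooth}
For $V,W\in\cV$ there is a smooth $\wt W$ with $\|\wt W\|\le\|W\|$ and $\Sigma(V+\wt W)=\Sigma(V+W)$.
\end{lemma}
\begin{proof}
Approximate $W\chi_n$ almost everywhere by smooth functions supported inside $\Delta_n$ and bounded by $\|W\|$. Since $\chi_n(H_V-i)^{-1}$ is compact, one of them, $W_n$, satisfies $\|(W\chi_n-W_n)(H_V-i)^{-1}\|\le2^{-n}$. For $\wt W=\sum W_n$ the operator $(W-\wt W)(H_V-i)^{-1}$ is compact.
\end{proof}

For $P\in\cV$ and $m\le n$ the transfer matrix $T_{m,n}(P)\in SL_2(\bR)$ is defined by $Y_n(y)=T_{m,n}(P)Y_m(y)$ for the solutions of $l[y]+Py=0$. It depends only on the values of $P$ on $[x_m,x_n]$. Let $\xi=(\xi_1,\xi_2)^\top$ be the solutions for which $Y_m(\xi_1),Y_m(\xi_2)$ is the standard basis. Formula \eqref{2.1}, with $l+P$ and $\xi$ in place of $l$ and $\mathbf u_n$, gives
\begin{equation}\label{2.2}
T_{m,n}(P+W)=T_{m,n}(P)\,G(x_n),\qquad G'=Ww\,\sJ\xi\xi^\top G,\quad G(x_m)=\mathbf 1 .
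\end{equation}
The matrices $T_{n,n+1}(P)$ need not be bounded in $n$, and no such bound will be used. The next lemma shows that a solution can be cut off cheaply where a transfer matrix is large.

\begin{lemma}\label{cut}
Let $\|V-\l\|\le R$, let $y$ be a real solution of $l[y]+Vy=\l y$, and for $m\le k$ put
\[
\beta(m,k)=\frac{|y|_m+|y|_k}{\|T_{m,k}(V-\l)\|}.
\]
1) There is a function $f_{m,k}$ in the domain of $L_0^*$ which has the Cauchy data of $y$ on $[a,x_m]$, vanishes on $[x_{k+1},b)$, and satisfies $\|(l+V-\l)f_{m,k}\|\le C\beta(m,k)$.

2) If $m\le m'<n<k\le k'$ belong to $\Lambda$, then
\begin{equation}\label{2.3}
|y|_n\dist(\l,\s_\Lambda(V))\le C\bigl(\beta(m,m')+\beta(k,k')\bigr).
\end{equation}
If $y(a)=0$ and $0\in\Lambda$, then $m,m'$ are not needed and the first term can be omitted.
\end{lemma}
\begin{proof}
Let $z$ be another real solution, and write $Y_j=Y_j(y)$, $Z_j=Y_j(z)$. Cramer's rule gives
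\[
[y,z]\,T_{m,k}(V-\l)=Z_k(\sJ Y_m)^\top-Y_k(\sJ Z_m)^\top .
\]
By Lemma \ref{cell}, $|[y,z]|\le C\beta(m,k)(|z|_m+|z|_k)$. Hence there is $h$ supported in $\Delta_m\cup\Delta_k$ with $\|h\|\le C\beta(m,k)$ and $\int hzw=-[y,z]$ for all solutions $z$. Let $f_{m,k}$ solve $(l+V-\l)f=h$ with the initial data of $y$. Then $[f_{m,k},z](x_{k+1})=0$ for all $z$, which proves 1). For 2) use the test function $f_{k,k'}-f_{m,m'}$, or $f_{k,k'}$ in the last case. It equals $y$ on $\Delta_n$.
\end{proof}

\section{Potentials with uniformly localized eigenfunctions}
We first show that a small perturbation makes the transfer matrix large within a bounded number of cells.

\begin{lemma}\label{grow}
For $R>0$, $0<\e\le1$ and $K>1$ there is $N$ with the following property. If $\|P\|\le R$ and $m\ge0$, then there are $n\in(m,m+N]$ and $W$ supported in $[x_m,x_n]$ such that $\|W\|\le\e$ and
\[
\|T_{m,n}(P+W)\|\ge K,\qquad \|T_{m,j}(P+W)\|<K\quad(m\le j<n).
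\]
\end{lemma}
\begin{proof}
It suffices to obtain the first inequality, since we may then pass to the least such $n$. So we may assume that $\|T_{m,j}(P)\|<K$ for $m\le j\le m+N$. Let $\xi$ and $G$ be as in \eqref{2.2}. By Lemma \ref{cell}, $\int_{\Delta_j}|\xi|^2w\ge c_0$ for some $c_0=c_0(R)\in(0,1]$.

Divide the projective line into $M\ge256\pi K^8$ arcs of angle $\pi/M$. There is a set $S_j\subset\Delta_j$ with $\int_{S_j}|\xi|^2w=c_0/M$ on which the direction of $\xi$ stays in one arc. Put $s=\e c_0/M$. On $\Delta_j$ let $W=\pm\e$ on $S_j$ and $W=0$ elsewhere. Then
\[
G(x_{j+1})=(\mathbf 1\pm X+X_\pm)G(x_j),\qquad X=\e\sJ\int_{S_j}\xi\xi^\top w ,
\]
where $s/\sqrt2\le\|X\|_2\le s$ and $X_\pm$ is the sum of the iterated integrals of order at least two. Each of these contains a factor $\xi(x)^\top\sJ\xi(x')$, whose modulus is at most $(\pi/M)|\xi(x)||\xi(x')|$. Therefore $\|X_\pm\|\le\pi s^2/M$.

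Write $G=G(x_j)$. Since $\det G=1$, we have $\|XG\|_2\ge\|X\|_2/\|G\|_2$. By the parallelogram law, the mean of $\|G(x_{j+1})\|_2^2$ over the two signs is at least
\[
\|G\|_2^2+\frac{s^2}{2\|G\|_2^2}-\frac{4\pi s^2}{M}\|G\|_2^2 .
\]
As long as $\|G\|_2\le2K^2$, one of the signs thus increases $\|G\|_2^2$ by at least $s^2/(16K^4)$. If $N>64K^8/s^2$, we reach $\|G(x_n)\|_2>2K^2$ for some $n\le m+N$. Then $\|T_{m,n}(P+W)\|\ge\|G(x_n)\|/K\ge K$.
\end{proof}

\begin{lemma}\label{bar}
For $R>0$ and $0<\e\le1$ there are $\delta>0$ and $N$ with the following property. If $\|P\|\le R$, $m\ge0$ and $r\in\bN$, then there are $n\in(m,m+rN]$ and $W$ supported in $[x_m,x_n]$ such that $\|W\|\le\e$ and
\[
\|T_{m,n}(P+W+Q)\|\ge2^r\qquad\text{whenever }\|Q\|\le\delta .
\]
\end{lemma}
\begin{proof}
Let $\|\wt P\|\le R+1$ and $n>m$. By \eqref{2.2} and Lemma \ref{cell},
\[
T_{m,n}(\wt P+t\chi_m)=T_{m,n}(\wt P)G_t,\qquad G_t=\mathbf 1+t\sJ\Gamma+O(t^2),\quad C^{-1}\le\Gamma\le C,
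\]
with constants depending only on $R$. Since $\det(Y,\sJ\Gamma Y)=Y^\top\Gamma Y$, there are $t_0\in(0,\e/2]$ and $c\in(0,1]$, depending only on $R$ and $\e$, such that $\|G_{t_0}\|\le2$ and $\det(Y,G_{t_0}Y)\ge3c$ for all unit vectors $Y$. For any unit vector $h$ this determinant is at most $2|h^\top Y|+|h^\top G_{t_0}Y|$. Hence
\begin{equation}\label{3.1}
|h^\top G_tY|\ge c\quad\text{for some }t\in\{0,t_0\}.
\end{equation}

Put $K=4/c$ and $\gamma=c/12$. Take $N,n,W_0$ from Lemma \ref{grow} with $\e/2$ in place of $\e$. Let $\wt P=P+W_0$ and $T=T_{m,n}(\wt P)$. Choose a unit vector $h$ with $|Th|=\|T\|$, so that $|TZ|\ge K|h^\top Z|$ for all $Z$. Given a unit vector $Y$, choose $t$ by \eqref{3.1} and put
\[
W=W_0+t\chi_m,\qquad Y'=TG_tY/|TG_tY| .
\]
We have $\|T_{m,j}(P+W)\|\le2K$ for $m\le j<n$. Hence \eqref{2.2} gives $T_{m,n}(P+W+Q)=TG_tG$, where $\|G-\mathbf 1\|\le\gamma$ if $\|Q\|\le\delta=\delta(R,\e)$.

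Let $Z$ be a unit vector with $|\det(Y,Z)|\le\gamma$. For a suitable sign $|GZ\mp Y|\le3\gamma$, and so $|h^\top G_tGZ|\ge c/2$. Thus the vector $\wt Z=TG_tGZ$ satisfies
\[
|\wt Z|\ge2,\qquad \Bigl|\det\Bigl(Y',\frac{\wt Z}{|\wt Z|}\Bigr)\Bigr|=\frac{|\det(Y,GZ)|}{|TG_tY|\,|\wt Z|}\le\frac{2\gamma}{8}\le\gamma .
\]
Since $n$, $W$ and $Y'$ do not depend on $Q$, we can repeat the construction with $(n,Y')$ in place of $(m,Y)$. After $r$ steps the initial vector $Y$ has been stretched by at least $2^r$.
\end{proof}

Next we remove double resonances. For a compact interval $I$ and an integer $D\ge2$ let
\[
\omega_D(V)=\inf\max\{\dist(\l,\s_\Lambda(V)),\ \dist(\l,\s_{\Lambda'}(V))\}.
\]
The infimum is taken over $\l\in I$ and over disjoint intervals $\Lambda,\Lambda'$ which lie in a common block of $D$ consecutive integers. Clearly $\omega_D$ is nonincreasing in $D$, and $|\omega_D(V)-\omega_D(U)|\le\|V-U\|$.

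\begin{lemma}\label{dio}
For given $R$ and $I$ there is $\tau>0$ such that, if $\|V\|\le R$ and $0<\e\le1$, then some $W$ with $\|W\|\le\e$ satisfies $\omega_D(V+W)\ge\e D^{-\tau}$ for all $D\ge2$.
\end{lemma}
\begin{proof}
We first treat a single $D$, allowing $\|V\|\le R+1$. Let $W=\sum t_n\chi_n$, where the $t_n$ are independent and uniformly distributed in $[0,\e]$, and let $0<\vartheta\le1$. Adding $t$ to all $t_n$, $n\in\Lambda$, translates $\s_\Lambda$ by $t$. Every point of the cube $[0,\e]^\Lambda$ is obtained in this way from one of the $|\Lambda|$ faces $\{t_n=0\}$. By Fubini's theorem and Lemma \ref{cell}, 2), for $|\Lambda|\le D$ and $\dist(\l',I)\le1$ the probability that $\dist(\l',\s_\Lambda(V+W))<2\vartheta$ is at most $CD^2\vartheta/\e$.

The spectra for disjoint intervals $\Lambda,\Lambda'$ are independent, and $\s_{\Lambda'}$ has at most $CD$ points $\l'$ within distance $1$ of $I$. A block of $D$ integers contains at most $D^4$ pairs $\Lambda,\Lambda'$. Call the block bad if for one of these pairs and some $\l\in I$ the maximum in the definition of $\omega_D$ is less than $\vartheta$. This event has probability at most $CD^7\vartheta/\e$. It is independent of the family of the events for all blocks disjoint from the given one, that is, for all but fewer than $2D$ blocks.

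The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} states that finitely many events of probability at most $\pi_0$, each independent of all but at most $d$ of the others, can be avoided simultaneously if $e\pi_0(d+1)\le1$. It applies with $\vartheta=\e D^{-\tau_0}$ for a suitable $\tau_0=\tau_0(R,I)$. The bad events are open in the compact space of all sequences $(t_n)$, so all of them can be avoided at once. This gives $\omega_D(V+W)\ge\e D^{-\tau_0}$.

Now apply this successively with $D_k=2^{2^k}$ and $\e_0=\e/2$, $\e_{k+1}=\e_kD_k^{-\tau_0}/4$. The sum $W$ of the perturbations satisfies $\|W\|\le\e$. Since $D_0\cdots D_k\le D_k^2$,
\[
\omega_{D_k}(V+W)\ge4\e_{k+1}-\sum_{j>k}\e_j\ge2\e_{k+1}\ge\e D_k^{-2(\tau_0+2)} .
\]
Every $D\ge2$ satisfies $D\le D_k\le D^2$ for some $k$, so we may take $\tau=4(\tau_0+2)$.
\end{proof}

\begin{definition}
Let $I$ be a compact interval. A potential $V$ belongs to $\cL(I,C_*)$ if $\|V\|\le C_*$ and the spectral subspace of $H_V$ for $I$ has an orthonormal basis of eigenfunctions $\psi_j$, with eigenvalues $\l_j$ and integer \emph{centres} $n_j\ge0$, such that
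\begin{gather}
|\psi_j|_n\le C_*(1+|n-n_j|)^{-3},\label{L1}\\
|\l_i-\l_j|\ge|n_i-n_j|^{-C_*}\quad\text{if }|n_i-n_j|\ge C_*.\label{L2}
\end{gather}
\end{definition}

We shall have to return to this class repeatedly, with the same constant $C_*$, by corrections much smaller than the perturbations already made. The following proposition allows this.

\begin{proposition}\label{loc}
Let $V_0\in\cV$, let $I$ be a compact interval and let $\e>0$. Then there are $V_1$ with $\|V_1-V_0\|<\e$ and constants $C_*,\rho_0>0$ with the following property: if $0<\rho\le\rho_0$ and $\|V-V_1\|\le\rho$, then $\|\wt V-V\|\le\rho^2$ for some $\wt V\in\cL(I,C_*)$.
\end{proposition}
\begin{proof}
(i) \emph{Choice of the potentials.} We may assume $\e\le1$. Put $R=\|V_0\|+\max_{\l\in I}|\l|+2$. Take $\delta,N$ from Lemma \ref{bar} for $R$ and $\e/2$, and take $\tau$ from Lemma \ref{dio}. Put $\rho_0=\min(\e/4,\delta/6)$. Choose $\tau_1$ with $\rho_0^2D^{-3\tau}/16\ge D^{-\tau_1}$ for all $D\ge2$, and choose a $\delta/2$-net in $I$, with $s$ points say. Only now we choose an integer $r$, large in terms of all these constants.

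Split the nonnegative integers into consecutive blocks of $rN+1$ elements. On these blocks apply Lemma \ref{bar} with $P=V_0-\l'$, where $\l'$ runs cyclically through the net, and let $W$ be the sum of the resulting perturbations. By Lemma \ref{dio} there is $V_1$ within $\rho_0$ of $V_0+W$ such that $\omega_D(V_1)\ge\rho_0D^{-\tau}$ for all $D$. Given $V$ and $\rho$, the same lemma yields $\wt V$ within $\rho^2$ of $V$ with $\omega_D(\wt V)\ge\rho^2D^{-\tau}$. Also $\omega_D(\wt V)\ge\rho_0D^{-\tau}-2\rho$. Using the latter bound if $\rho\le\rho_0D^{-\tau}/4$ and the former otherwise, we obtain
\begin{equation}\label{3.4}
\omega_D(\wt V)\ge D^{-\tau_1},\qquad D\ge2 .
\end{equation}
Put $\ell_0=(s+1)(rN+1)$. Since $\|\wt V-V_0-W\|\le\delta/2$, for every $\l\in I$ any $\ell_0$ consecutive nonnegative integers contain $m<n$ with
\begin{equation}\label{3.5}
\|T_{m,n}(\wt V-\l)\|\ge2^r .
\end{equation}
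We show that \eqref{3.4} and \eqref{3.5} imply $\wt V\in\cL(I,C_*)$, with $C_*$ independent of $V$ and $\rho$.

(ii) \emph{Peaks.} Let $\l\in I$ and let $y\neq0$ be a real solution of $l[y]+\wt Vy=\l y$ with $y(a)=0$. Put $\ell_{k+1}=\ell_k^2$. Call $n$ a \emph{$k$-peak} if $|y|_m\le2|y|_n$ for all $m\in B(n,\ell_k)$. From a point which is not a $k$-peak one can double $|y|_m$ by a step of length at most $\ell_k$. Hence
\begin{equation}\label{3.6}
|y|_m\le2^{1-d/\ell_k}\max_{j\in B(m,d)}|y|_j\quad\text{if $B(m,d)$ contains no $k$-peak}.
\end{equation}
We prove by induction on $k$ that
\begin{equation}\label{3.7}
\dist(\l,\s_{B(n,\ell_k)}(\wt V))<\ell_k^{-5\tau_1}\quad\text{for every $k$-peak $n$}.
\end{equation}
Let $k=0$. Apply \eqref{2.3} with pairs from \eqref{3.5} on both sides of $n$, or only on the right if $n<\ell_0$. The distance is then at most $C2^{-r}$. This suffices for large $r$, since $\ell_0=O(r)$.

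Suppose \eqref{3.7} holds for $k$. By \eqref{3.4} with $D=\ell_k^5$, the distance between two $k$-peaks cannot lie in $(2\ell_k,2\ell_k^4]$. So if $n$ is a $k$-peak and $4\ell_k<d=|m-n|\le\ell_k^4$, then $B(m,d/2)$ contains no $k$-peak, and
\begin{equation}\label{3.8}
|y|_m\le2^{1-d/(2\ell_k)}\max_{j\in B(n,3d/2)}|y|_j .
\end{equation}
Let $n$ be a $(k+1)$-peak. It is also a $k$-peak, and \eqref{3.8} with $d=\lfloor\ell_k^2/2\rfloor$ gives $|y|_{n\pm d}\le4\cdot2^{-\ell_k/6}|y|_n$. Apply \eqref{2.3}, cutting in the single cells $n\pm d$, or only in $n+d$ if $n<d$. We get
\[
\dist(\l,\s_{B(n,\ell_{k+1})}(\wt V))\le C2^{-\ell_k/6}<\ell_{k+1}^{-5\tau_1},
\]
because $\ell_0$ is large. Thus \eqref{3.7} and \eqref{3.8} hold for all $k$.

(iii) \emph{Pure point spectrum.} By (F3) and Lemma \ref{cell}, 2), $\int_I|\varphi_0(\cdot,\l)|_m^2\,d\mu^0_{\wt V}(\l)\le C$ for all $m$. Hence for $\mu^0_{\wt V}$-almost every $\l\in I$ the solution $y=\varphi_0(\cdot,\l)$ satisfies $|y|_m=O(1+m)$. Since $|y|_0>0$, it follows from \eqref{3.6} that $B(0,\ell_k^2/2)$ contains a $k$-peak for all large $k$. Then \eqref{3.8} gives $|y|_m=O(\ell_k^4\,2^{-\ell_k/4})$ for $\ell_k^2\le m\le\ell_k^4=\ell_{k+1}^2$. So $y\in\gH$, and the spectrum in $I$ is pure point.

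(iv) \emph{Uniform bounds.} For a normalized eigenfunction $\psi_j$ with $\l_j\in I$, let $n_j$ maximize $|\psi_j|_n$. It is a $k$-peak for every $k$. Using \eqref{3.8} with $\ell_k^2\le d\le\ell_k^4$ we obtain
\[
|\psi_j|_m\le2^{1-\sqrt d/2}\,|\psi_j|_{n_j},\qquad d=|m-n_j|\ge\ell_0^2 .
\]
This implies \eqref{L1}. Now let $d=|n_i-n_j|$ be large. Cutting $\psi_j$ at distance $\lfloor d/3\rfloor$ from its centre gives $\dist(\l_j,\s_{B(n_j,d/3)}(\wt V))\le C2^{-\sqrt d/4}$, and the same holds for $i$. By \eqref{3.4},
\[
(2d)^{-\tau_1}\le|\l_i-\l_j|+C2^{-\sqrt d/4},
\]
which implies \eqref{L2} for a suitable $C_*$.
\end{proof}

\section{Potentials with disjoint essential spectra}
For a compact interval $I$ we denote by $I'$ the set of its points at distance at least $1$ from its ends. Our first lemma says that the eigenvalues near two given points split into groups of bounded size which can be translated independently.

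\begin{lemma}\label{shift}
For given $I$ and $C_*$ there is $N$ such that the following holds for every $\nu\in(0,1]$ and every $0<\eta\le\eta_0(I,C_*,\nu)$. Let $V\in\cL(I,C_*)$ and $e_1,e_2\in I'$. Then there is an at most countable family of sets $F_i\subset\bR$, each with at most $N$ points, with this property: for any $0<\e\le\nu\eta/16$ and any numbers $t_i\in[0,\e]$ there is $W$ with $\|W\|\le\e$ such that, whenever $\|U-V-W\|\le\nu\e/2$, every $\l\in\s(H_U)$ with $\dist(\l,\{e_1,e_2\})\le\eta$ lies within $\nu\e$ of one of the sets $F_i+t_i$.
\end{lemma}
\begin{proof}
By \eqref{L1}, half of $\|\psi_j\|^2$ is carried by the cells within a fixed distance of $n_j$. By Lemma \ref{cell}, 2), at most $N_1=N_1(I,C_*)$ eigenfunctions have the same centre. Fix an integer $N\ge2N_1(C_*+1)$. Let $\ell$ be a large integer, to be chosen in terms of $I,C_*,\nu$, and let $\eta\le1/2$ satisfy $4\eta<(N\ell)^{-C_*}$. Put $J_s=[e_s-2\eta,e_s+2\eta]$ and consider only the eigenfunctions with $\l_j\in J_1\cup J_2$.

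By \eqref{L2}, two of them with eigenvalues in the same $J_s$ have centres at distance less than $C_*$ or greater than $N\ell$. So an interval of length $N\ell$ contains at most $N$ centres, counted with multiplicity. Order the centres and split them into groups at all gaps longer than $\ell$. Then each group has at most $N$ members.

Let $F_i$ be the set of eigenvalues of the $i$th group and $E_i$ the projection onto its eigenfunctions. Then $E=\sum E_i$ is the spectral projection for $J_1\cup J_2$. Put $\Xi=\sum t_iE_i$. Let $W=t_i$ on the cells within distance $\ell/2$ of a centre of the $i$th group, and $W=0$ on all remaining cells. The function $(W-\Xi)\psi_j$ is bounded by $\e|\psi_j|$ and vanishes on the cells within $\ell/2$ of $n_j$. Apply Schur's test to the matrix with entries $C_*(1+|n-n_j|)^{-3}$ for $|n-n_j|>\ell/2$ and $0$ otherwise. It gives
\[
\|(W-\Xi)E\|\le C(I,C_*)\,\e\ell^{-2}\le\nu\e/4
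\]
if $\ell$ is large enough.

Let $U$ and $\l$ be as in the statement. There is a unit vector $f$ with $\|(H_V+W-\l)f\|\le9\nu\e/16$. Then $\|(H_V-\l)f\|\le2\e$, and so $\|(1-E)f\|\le2\e/\eta\le\nu/8$. Since $(W-\Xi)f=(W-\Xi)Ef+W(1-E)f$, we obtain
\[
\|(H_V+\Xi-\l)f\|\le\bigl(\tfrac9{16}+\tfrac14+\tfrac18\bigr)\nu\e<\nu\e .
\]
On the range of $1-E$ the spectrum of $H_V+\Xi$ is at distance at least $\eta$ from $\l$. On the range of $E$ it is the closure of $\bigcup(F_i+t_i)$. The assertion follows.
\end{proof}

The next lemma provides two disjoint sets into which any group can be moved.

\begin{lemma}\label{col}
Let $N\in\bN$ and let $\kappa_1,\kappa_2$ be distinct nonzero real numbers. There are disjoint $1$-periodic sets $A_1,A_2\subset\bR$ and $\gamma\in(0,1]$ such that for any sets $G_1,G_2\subset\bR$, each with at most $N$ points, some $t\in[0,1]$ satisfies
\[
G_s+\kappa_st+[-\gamma,\gamma]\subset A_s,\qquad s=1,2 .
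\]
\end{lemma}
\begin{proof}
Divide $\bR/\bZ$ into $M$ equal half-open arcs, assign each arc independently and with equal probabilities to $A_1$ or $A_2$, and put $\gamma=1/M$. It suffices to obtain the inclusions with $2\gamma$ in place of $\gamma$ for sets $G_s\subset M^{-1}\bZ/\bZ$. There are at most $(M+1)^{2N}$ such pairs. Fix one.

Let $\cA_s(t)$ be the set of arcs which meet $G_s+\kappa_st+[-2\gamma,2\gamma]$. It has at most $6N$ elements. Since $\kappa_1\ne\kappa_2$, the set of $t\in[0,1]$ with $\cA_1(t)\cap\cA_2(t)\ne\emptyset$ has measure at most $C/M$, where $C=C(N,\kappa_1,\kappa_2)$. Since $\kappa_s\ne0$, the same bound holds for the set of $t$ such that $\cA_1(t)\cup\cA_2(t)$ contains a given arc. So for large $M$ we can choose successively at least $cM$ values $t_i$, with $c>0$ independent of $M$ and of the pair, such that all the sets $\cA_s(t_i)$ are pairwise disjoint.

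The events that all arcs of $\cA_s(t_i)$ are assigned to $A_s$ for both $s$ are then independent, and each has probability at least $2^{-12N}$. The probability that some pair $G_1,G_2$ admits no $t$ is therefore at most $(M+1)^{2N}(1-2^{-12N})^{cM}$. This is less than $1$ for large $M$.
\end{proof}

Let $I,V_1,C_*,\rho_0$ be as in Proposition \ref{loc}, and give $\cV\times\cV$ the maximum norm. We call a set $\cO\subset\cV\times\cV$ \emph{accessible} if there are $\nu,\e_0>0$ with the following property: for every pair of potentials from $\cL(I,C_*)$ and every $0<\e\le\e_0$, the set $\cO$ contains a closed ball of radius $\nu\e$ whose centre is within $\e$ of this pair.

\begin{lemma}\label{iter}
The intersection of finitely many accessible sets contains points arbitrarily close to $(V_1,V_1)$.
\end{lemma}
\begin{proof}
Let the sets be $\cO_1,\dots,\cO_m$, with common constants $\nu\le1$ and $\e_0$. Put $\e_k=(\rho/4)(\nu/4)^{k-1}$ for $1\le k\le m$, where $\rho\le\min(\rho_0,\e_0)$ is so small that $\rho^2\le\e_m$. Start from $(V_1,V_1)$. At step $k$, first move by at most $\rho^2$ into $\cL(I,C_*)^2$, and then by at most $\e_k$ to the centre of a ball of radius $\nu\e_k$ contained in $\cO_k$. The total displacement is at most $2\sum\e_k<\rho$, so Proposition \ref{loc} is available at each step. The displacement after step $k$ is at most $2\sum_{j>k}\e_j<\nu\e_k$, so the final pair lies in every $\cO_k$.
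\end{proof}

\begin{theorem}\label{sep}
Let $V_0\in\cV$ and let $K\subset\bR$ be compact. Then there are potentials $V,U$ arbitrarily close to $V_0$, with $V-V_0$ and $U-V_0$ smooth, such that
\[
\Sigma(V)\cap\Sigma(U)\cap K=\emptyset .
\]
\end{theorem}
\begin{proof}
Choose $I$ with $K\subset I'$. Take $V_1$ close to $V_0$ and $C_*$ from Proposition \ref{loc}, $N$ from Lemma \ref{shift}, and $A_1,A_2,\gamma$ from Lemma \ref{col} with $\kappa_1=1$, $\kappa_2=2$. For each $s$ and each set $G$ of at most $N$ points there is $t\in[0,1]$ with $G+t+[-\gamma,\gamma]\subset A_s$. To see this, take the other set empty and reduce the shift modulo $1$.

Fix $\eta$ as in Lemma \ref{shift} for $\nu=\gamma$, and let $e\in K$. We claim that the set of pairs $(V,U)$ for which $\s(H_V)\cap\s(H_U)$ does not meet $[e-\eta,e+\eta]$ is accessible. Indeed, apply Lemma \ref{shift} with $e_1=e_2=e$ to each of two potentials from $\cL(I,C_*)$. For the $s$th potential choose the $t_i$ so that $F_i+t_i+[-\nu\e,\nu\e]\subset\e A_s$. For all pairs in the resulting ball of radius $\nu\e/2$, the parts of the two spectra in $[e-\eta,e+\eta]$ lie in the disjoint sets $\e A_1$ and $\e A_2$.

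Cover $K$ by finitely many such intervals and use Lemma \ref{iter}. Finally, Lemma \ref{smooth} makes $V-V_0$ and $U-V_0$ smooth.
\end{proof}

\begin{corollary}\label{gap}
For any $V_0\in\cV$ and any finite set $F\subset\bR$ there is $U$ arbitrarily close to $V_0$ such that $U-V_0$ is smooth and $\Sigma(U)\cap F=\emptyset$.
\end{corollary}
\begin{proof}
A given point is missed by one of the two essential spectra in Theorem \ref{sep}. By (F1) this persists under small perturbations, so the points of $F$ can be removed one at a time.
\end{proof}

To handle all boundary conditions at once we need one more result of this type.

\begin{proposition}\label{curve}
Let $\t$ be a $C^1$ map of an open set $\Omega\subset\bR$ into $\bR/\pi\bZ$ with $\t'\ne0$. Let $S\subset\Omega\times\Omega$ be a compact set such that $\t(\l)=\t(\l')$ and $\t'(\l)\ne\t'(\l')$ for $(\l,\l')\in S$. Then for any $V_0\in\cV$ there is $U$ arbitrarily close to $V_0$ such that $U-V_0$ is smooth and $(\Sigma(U)\times\Sigma(U))\cap S=\emptyset$.
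\end{proposition}
\begin{proof}
Choose $I$ with $S\subset I'\times I'$, and take $V_1,C_*,N$ as before. Fix $(e_1,e_2)\in S$. Let $\t_s$ be real branches of $\t$ near $e_s$ with $\t_1(e_1)=\t_2(e_2)$. Apply Lemma \ref{col} with $\kappa_s=\t'(e_s)$, and choose $\nu\le1$ with $|\kappa_s|\nu\le\gamma/2$. Let $\eta$ be so small that Lemma \ref{shift} applies, that $|\t_s'-\kappa_s|\le\gamma/4$ on $J_s=[e_s-2\eta,e_s+2\eta]$, and that $\t_1(\l)=\t_2(\l')$ on $S\cap(J_1\times J_2)$.

Given $V\in\cL(I,C_*)$ and $\e\le\nu\eta/16$, let $t_i/\e$ be the number supplied by Lemma \ref{col} for the sets $G_s=\e^{-1}\t_s(F_i\cap J_s)$. Let $W$ and $U$ be as in Lemma \ref{shift}, and let $\l\in\s(H_U)$ satisfy $|\l-e_s|\le\eta$. Then $|\l-\mu-t_i|\le\nu\e$ for some $i$ and some $\mu\in F_i$. As $|\l-\mu|\le2\e\le\eta$, we have $\mu\in J_s$ and
\[
|\t_s(\l)-\t_s(\mu)-\kappa_st_i|\le|\kappa_s|\nu\e+\tfrac\gamma4\cdot2\e\le\gamma\e .
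\]
Hence $\t_s(\l)\in\e A_s$. Since $A_1\cap A_2=\emptyset$, the set $\s(H_U)\times\s(H_U)$ misses the part of $S$ in the square with centre $(e_1,e_2)$ and side $2\eta$.

Thus the pairs whose first component has this last property form an accessible set. Cover $S$ by finitely many such squares and use Lemmas \ref{iter} and \ref{smooth}.
\end{proof}

\section{Square-integrable solutions and the spectra of self-adjoint extensions}
We can now prove our main result.

\begin{theorem}\label{main}
Let $l$ be an expression \eqref{1.1} which is limit point at $b$. Let $\e>0$, and let $g$ be a bounded positive measurable function with $g(x)\to0$ as $x\to b$. Then there is a smooth real function $V$ with $\|V\|<\e$ and the following property. For every real $W$ such that $Ww\in L_{1,\rm loc}[a,b)$ and $W=O(g)$ near $b$, and for every $\l\in\bR$, the equation
\begin{equation}\label{5.1}
l[y]+(V+W)y=\l y
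\end{equation}
has a nontrivial solution in $\gH$. Consequently, every self-adjoint realization of $l+V+W$ has a complete system of eigenfunctions and nowhere dense spectrum.
\end{theorem}
\begin{proof}
The potential $V$ will agree on longer and longer stretches with potentials $V_k$ whose essential spectra avoid the final set $\Sigma(V)$ on $[-k,k]$.

(i) \emph{The inductive construction.} We construct smooth potentials $U_k,V_k,Z_k$, numbers $r_k>0$ and increasing integers $n_k$. Put $K_0=\emptyset$ and
\[
K_k=\{\l\in[-k,k]:\dist(\l,\Sigma(U_k))\le r_k\},\qquad k\ge1.
\]
We start with $U_0=V_0=Z_0=0$ and $r_0=\e/4$, and we require that
\begin{gather}
K_k\cap\s(H_{Z_k})=\emptyset,\label{5.2}\\
\|U_{k+1}-U_k\|\le r_k/2,\qquad\|V_{k+1}-U_k\|\le r_k/2,\qquad r_{k+1}\le r_k/2,\label{5.3}\\
Z_{k+1}=(1-\zeta_{n_k})Z_k+\zeta_{n_k}V_{k+1},\label{5.4}\\
\|(H_{Z_{k+1}}-\l)^{-1}g-(H_{Z_k}-\l)^{-1}g\|\le2^{-k},\qquad\l\in K_k\cap K_{k+1}.\label{5.5}
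\end{gather}
In \eqref{5.5}, $g$ stands for the multiplication operator.

Suppose that level $k$ has been constructed. By Theorem \ref{sep} there are smooth $V_{k+1},U'$ within $r_k/4$ of $U_k$ such that
\begin{equation}\label{5.6}
\Sigma(V_{k+1})\cap\Sigma(U')\cap[-k-1,k+1]=\emptyset .
\end{equation}
Choose a finite union $\Omega$ of bounded open intervals such that
\begin{equation}\label{5.7}
K_k\cap\Sigma(U')\subset\Omega
\end{equation}
and $\overline\Omega$ is disjoint from $\Sigma(Z_k)\cup\Sigma(V_{k+1})$. By (F1), the relations \eqref{5.6} and \eqref{5.7} remain valid for all potentials in some open ball around $U'$ of radius at most $r_k/4$. The potentials $U''$ and $U_{k+1}$ below are taken from this ball.

Put $Z^n=(1-\zeta_n)Z_k+\zeta_nV_{k+1}$, so that $\Sigma(Z^n)=\Sigma(V_{k+1})$. The number of eigenvalues of $H_{Z^n}$ in $\overline\Omega$ is bounded uniformly in $n$. To see this, insert Dirichlet conditions at $x_n$ and $x_{n+1}$ and use (F1). The left part is a direct summand of $H_{Z_k}$ decoupled at $x_n$. The right part is a direct summand of $H_{V_{k+1}}$ decoupled at $x_{n+1}$. The middle part is covered by Lemma \ref{cell}, 2). Hence, along a subsequence, these eigenvalues converge to the points of a finite set $F$.

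By Corollary \ref{gap} choose a smooth $U''$ with $\Sigma(U'')\cap F=\emptyset$. For small $r>0$ the compact set
\[
K''=\{\l\in K_k:\dist(\l,\Sigma(U''))\le r\}
\]
lies in $\Omega\setminus F$. So the resolvents $(H_{Z^n}-\l)^{-1}$ are uniformly bounded for $\l\in K''$ and large $n$ in the subsequence. Moreover,
\[
(H_{Z^n}-\l)^{-1}g-(H_{Z_k}-\l)^{-1}g=(H_{Z^n}-\l)^{-1}(Z_k-V_{k+1})\,\zeta_n(H_{Z_k}-\l)^{-1}g .
\]
The operators $(H_{Z_k}-\l)^{-1}g$, $\l\in K_k$, are compact and depend continuously on $\l$, while $\zeta_n\to0$ strongly. Thus the right-hand side tends to zero in norm along the subsequence, uniformly on $K''$. Fix a large $n=n_k$ for which its norm is at most $2^{-k}$, and put $Z_{k+1}=Z^{n_k}$.

By \eqref{5.6} for $U''$, the spectrum of $H_{Z_{k+1}}$ has only finitely many points in some neighbourhood of $\Sigma(U'')\cap[-k-1,k+1]$. A second application of Corollary \ref{gap} gives a smooth $U_{k+1}$ within $r/2$ of $U''$ such that $\Sigma(U_{k+1})\cap[-k-1,k+1]$ is disjoint from $\s(H_{Z_{k+1}})$. Choose $r_{k+1}\le\frac12\min(r,r_k)$ so small that \eqref{5.2} holds for $k+1$. Then $K_k\cap K_{k+1}\subset K''$, and \eqref{5.5} follows.

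(ii) \emph{The limit.} By \eqref{5.3}, $U_k$ converges to some $U$, with $\|U-U_k\|\le r_k$ and $\|V_{k+1}-U\|\le3r_k/2$. By \eqref{5.4}, $Z_{k+1}-Z_k=\zeta_{n_k}(V_{k+1}-V_k)$. Hence $Z_k$ converges uniformly to a potential $V$, which is smooth because it equals $Z_k$ on $[a,x_{n_k}]$. Each value $V(x)$ is a convex combination of $V_k(x)$ and $V_{k+1}(x)$, where $k\to\infty$ as $x\to b$. Therefore $\|V\|\le5r_0/2<\e$, and $V-U$ tends to zero at $b$. In particular $\Sigma(V)=\Sigma(U)$.

Let $\l\in\Sigma(V)$. Then $\l\in K_k$ for all large $k$. By \eqref{5.5} the operators $(H_{Z_k}-\l)^{-1}g$ converge in norm to a compact operator $Q$. Since $H_V$ is closed and $Z_k\to V$, the range of $Q$ lies in the domain of $H_V$, and
\begin{equation}\label{5.8}
(H_V-\l)Q=g .
\end{equation}

(iii) \emph{The solutions.} For $c\in(x_1,b)$ close to $b$ put $B_c=\chi_{[c,b)}W/g$. These functions are uniformly bounded. It suffices to find a nontrivial solution of \eqref{5.1} on $[c,b)$ which is square integrable there. If $\l\notin\Sigma(V)=\Sigma(V+gB_c)$, it exists by (F2).

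Let $\l\in\Sigma(V)$. Since $Q$ is compact, we can choose $c$ with $\|B_cQ\|<1$. Let $z\ne0$ be a real solution of $l[z]+Vz=\l z$ with $z(a)=0$, and put
\[
y=Q(1+B_cQ)^{-1}(\chi_0z).
\]
By \eqref{5.8}, $(H_V+gB_c-\l)y=g\chi_0z$. So $y\in\gH$ solves \eqref{5.1} on $[c,b)$. If it vanished there, it would vanish on $[x_1,b)$ by uniqueness, and Green's identity would give
\[
\int_{\Delta_0}gz^2w\,dx=[y,z](x_1)-[y,z](a)=0,
\]
which is false. The last assertion of the theorem follows from Theorem \ref{mog}.
\end{proof}

\begin{corollary}\label{two}
Let the coefficients in \eqref{1.1} be locally integrable only on $(a,b)$, $-\infty\le a<b\le\infty$, with no assumption on the endpoints. Let $\e>0$, and let $g$ be a bounded positive measurable function which tends to zero at $a$ and at $b$. Then there is a real $V\in C^\infty(a,b)$ with $\|V\|<\e$ and the following property. For every real $W$ such that $Ww\in L_{1,\rm loc}(a,b)$ and $W=O(g)$ near $a$ and $b$, every self-adjoint realization of $l+V+W$ has a complete system of eigenfunctions and nowhere dense spectrum.
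\end{corollary}
\begin{proof}
Split $(a,b)$ at a point $c$. On a half with a limit point endpoint apply Theorem \ref{main}, after a reflection if necessary. On a half with a regular or limit circle endpoint put $V=0$; there all solutions are square integrable, also after a perturbation which is bounded near the endpoint. Make $V$ smooth by changing it near $c$, which does not affect the number of square-integrable solutions.

The direct sum of the two minimal operators of $l+V+W$ is simple, and its defect subspaces have the maximal dimension at all real points. Every self-adjoint realization extends this sum. So Theorem \ref{mog} applies, as in \cite[Theorem 4.1]{Mog}.
\end{proof}

We turn to generic potentials. For $\l\in\bR$ and $c\in(a,b)$ let $\mathsf N_c(\l,V)$ be the minimum over $\a$ of the norm of $\varphi_\a(\cdot,\l)$ in $L_2((a,c),w\,dx)$, and let $\mathsf N(\l,V)=\sup_c\mathsf N_c(\l,V)$. Each $\mathsf N_c$ is continuous, so $\mathsf N$ is lower semicontinuous on $\bR\times\cV$. By compactness in $\a$, the number $\mathsf N(\l,V)$ is the norm of the square-integrable solution with unit Cauchy data at $a$ if there is one, and is infinite otherwise.

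\begin{theorem}\label{gen}
Let $l$ be an expression \eqref{1.1} which is limit point at $b$, and let $\cX$ be either $\cV$ or its subspace of continuous functions on $[a,b)$. Then the following holds for all $V$ in a dense $G_\delta$ subset of $\cX$.

1) For every $\a$ the operator $H_V^\a$ has a complete system of eigenfunctions and nowhere dense spectrum, and at most one of its eigenvalues lies in $\Sigma(V)$.

2) The set $\Sigma(V)$ has no isolated points, and the points $\l$ with $\gN_\l(L_0+V)=\{0\}$ form a dense $G_\delta$ subset of $\Sigma(V)$.
\end{theorem}
\begin{proof}
1) For $k\in\bN$ put
\begin{gather*}
S_k(V)=\{(\l,\l')\in(\Sigma(V)\cap[-k,k])^2:|\l-\l'|\ge1/k\},\\
\Phi_k(V)=\sup_\a\,(\mu_V^\a\times\mu_V^\a)(S_k(V)).
\end{gather*}
If $V_j\to V$, then by (F1) every compact neighbourhood of $S_k(V)$ contains $S_k(V_j)$ for large $j$. Together with (F4) and the compactness of $\bR/\pi\bZ$, this shows that $\Phi_k$ is upper semicontinuous. We claim that $\Phi_k$ takes arbitrarily small values in every neighbourhood of any $V_0\in\cX$.

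By Theorem \ref{sep} choose $V,U$ close to $V_0$ with $\Sigma(V)\cap\Sigma(U)\cap[-k,k]=\emptyset$. For small $r>0$ the set $K=\{\l\in[-k,k]:\dist(\l,\Sigma(U))\le r\}$ is disjoint from $\Sigma(V)$. Put $\t=\t_V$ and
\begin{gather*}
S=\{(\l,\l')\in K\times K:\t(\l)=\t(\l'),\ |\l-\l'|\ge1/k\},\\
S^0=\{(\l,\l')\in S:\t'(\l)=\t'(\l')\}.
\end{gather*}

We show that $S^0$ is finite. Otherwise it has an accumulation point. Near this point the equation $\t(\l)=\t(\l')$ defines an analytic function $\l'=\phi(\l)$, and the zeros of $\phi'-1$ accumulate. So $\phi(\l)=\l+c$ with $c\ne0$. Then $m_V(z+c)=m_V(z)$ identically, and the measure $\mu_V^0$ is $c$-periodic. Let $F$ be the transform (F3), with $\a=0$, of a nonzero function with compact support in $[a,b)$. Since $F\in L_2(\mu_V^0)$, periodicity gives $\sum_{n\in\bZ}|F(\l+nc)|^2<\infty$ for some real $\l$. By P\'olya's theorem, an entire function of exponential type zero which is bounded on the integers is constant \cite[Section 10.2]{Boas}. As $F$ has order at most $1/2$, we get $F=0$, a contradiction.

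By Corollary \ref{gap} there is $U'$ within $r/2$ of $U$ such that $\Sigma(U')$ contains no coordinate of a point of $S^0$. For small $r'\le r/2$ the same is true of the set $K'=\{\l\in[-k,k]:\dist(\l,\Sigma(U'))\le r'\}\subset K$. Proposition \ref{curve}, applied to $S\cap(K'\times K')$, gives $U''$ within $r'$ of $U'$ such that
\[
S_k(U'')\subset(K\times K)\setminus S .
\]
By (F2) the restriction of $\mu_V^\a$ to $K$ is carried by $\t^{-1}(\a)$. Hence $(\mu_V^\a\times\mu_V^\a)(S_k(U''))=0$ for every $\a$.

The potentials $Z^n=(1-\zeta_n)V+\zeta_nU''$ are close to $V_0$ and differ from it by smooth functions, so they lie in $\cX$. They converge to $V$ boundedly and pointwise, and $S_k(Z^n)=S_k(U'')$. By (F4) and compactness in $\a$, $\Phi_k(Z^n)\to0$. This proves the claim.

Thus all the sets $\{\Phi_k<1/j\}$ are open and dense in $\cX$. For $V$ in their intersection and for every $\a$, the restriction of $\mu_V^\a\times\mu_V^\a$ to $\Sigma(V)\times\Sigma(V)$ is carried by the diagonal. So the restriction of $\mu_V^\a$ to $\Sigma(V)$ is zero or a single atom. Outside $\Sigma(V)$ the spectrum is discrete. Finally, by Corollary \ref{gap} and (F1), a generic $\Sigma(V)$ contains no rational number, and then the spectrum is nowhere dense.

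2) Let $J$ be an open interval with rational ends and let $M\in\bN$. Let $\cO$ be the set of $V\in\cX$ such that $\mathsf N(\l,V)>M$ for at least two points $\l\in\Sigma(V)\cap J$. By (F1) and semicontinuity, $\cO$ is open. We show that its closure contains every $V$ for which there is a point $\l_0\in\Sigma(V)\cap J$.

First,
\begin{equation}\label{5.9}
\text{$\mathsf N(\cdot,V)$ is unbounded in every neighbourhood of $\l_0$.}
\end{equation}
Otherwise $H_V$ would have pure point spectrum near $\l_0$ by Theorem \ref{mog}, and by (F3) the masses of its eigenvalues there would be bounded below. There would then be only finitely many of them, contrary to $\l_0\in\Sigma(V)$.

So there are $c$ and distinct points $\l_1,\l_2\in J$, as close to $\l_0$ as we wish, with $\mathsf N_c(\l_s,V)>M$. Choose a singular sequence for $l+V$ at $\l_0$ which is supported in disjoint compact intervals in $(c,b)$ tending to $b$. Add to $V$ a small smooth function which vanishes on $[a,c]$ and equals $\l_1-\l_0$ and $\l_2-\l_0$ alternately on these intervals. The sum belongs to $\cO$.

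The boundaries of the countably many open sets $\cO$ are nowhere dense. For $V$ outside all of them, $\Sigma(V)$ has no isolated points, and each of the sets $\{\l\in\Sigma(V):\mathsf N(\l,V)>M\}$ is open and dense in $\Sigma(V)$. Baire's theorem completes the proof.
\end{proof}

\begin{remark}
By statement 2), the dense set of potentials which satisfy \eqref{1.2} on $\bR$ is meagre whenever $\Sigma(0)\ne\emptyset$.

Also, in that case the rate $g$ in Theorem \ref{main} has to be fixed before $V$. Indeed, let $\l_0\in\Sigma(V)$, and consider the Banach space of continuous real $W$ which tend to zero at $b$. The set of $W$ with $\mathsf N(\l_0,V+W)>M$ is open. It is also dense: by \eqref{5.9} there are $c$ and $\l_1$ close to $\l_0$ with $\mathsf N_c(\l_1,V+W)>M$, and it suffices to add $(\l_0-\l_1)(1-\zeta_n)$ to $W$, where $x_n>c$. So for a generic decaying $W$ the equation \eqref{5.1} has no square-integrable solution at $\l_0$.
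\end{remark}

The counterexamples of Theorem \ref{main} owe their properties to the fact that the initial part of the potential is never repeated too accurately. Our last theorem shows that this feature is unavoidable.

\begin{theorem}\label{rec}
Let $l[y]=-y''+qy$ on $[0,\infty)$ with real $q\in L_{2,\rm loc}[0,\infty)$. Suppose that for some sequence $t_k\to\infty$ one has $q(\cdot+t_k)\to q$ in $L_2(0,c)$ for every $c>0$. Then the points $\l$ of the essential spectrum $\Sigma$ with $\gN_\l(L_0)\ne\{0\}$ form a meagre subset of $\Sigma$. In particular, \eqref{1.2} implies that the spectrum of every self-adjoint extension of $L_0$ is discrete in $I$.
\end{theorem}
\begin{proof}
We may assume that $\Sigma\ne\emptyset$, so that $l$ is limit point at infinity. For $f\in C_0^\infty(0,\infty)$ the translates $f_k=f(\cdot-t_k)$ tend weakly to zero, and $\|(l-\l)f_k\|\to\|(l-\l)f\|$. Hence
\begin{equation}\label{5.10}
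\dist(\l,\Sigma)\,\|f\|\le\|(L_0-\l)f\|,\qquad\l\in\bR .
\end{equation}
By closure this holds on the whole domain of $L_0$.

Suppose that the set in question is not meagre, and write $\mathsf N(\l)=\mathsf N(\l,0)$. The sets $\{\l\in\Sigma:\mathsf N(\l)\le M\}$ are closed, so $\mathsf N$ is bounded on a nonempty set $\Sigma\cap J$, where $J$ is an open interval. The restriction of $\mathsf N$ to $\Sigma\cap J$ is lower semicontinuous, so it has a point of continuity $\l_0$. For every $\l\in J$ there is a real solution $y_\l\in\gH$ with unit Cauchy data at $0$, unique up to sign.

Consider the self-adjoint extension whose boundary condition is satisfied by the Cauchy data orthogonal to those of $y_{\l_0}$. By Theorem \ref{mog} it has pure point spectrum in $J$, so it has distinct eigenvalues $\mu_j\to\l_0$. By (F3), $\sum\|y_{\mu_j}\|^{-2}<\infty$, and hence $\|y_{\mu_j}\|\to\infty$. Subtract from $y_{\mu_j}$ the function $f_{0,0}$ of Lemma \ref{cut}. The difference lies in the domain of $L_0$, and \eqref{5.10} yields points $\l_j\in\Sigma$ with
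\[
|\l_j-\mu_j|\le C/\|y_{\mu_j}\| .
\]
In particular $\l_j\to\l_0$.

Along a subsequence $y_{\l_j}$ converges locally uniformly. By Fatou's lemma the limit is square integrable, so it equals $\pm y_{\l_0}$. Since $\mathsf N(\l_j)\to\mathsf N(\l_0)$, the convergence holds in $\gH$. By the choice of the boundary condition, $|[y_{\l_j},y_{\mu_j}](0)|\to1$. On the other hand, Green's identity gives
\[
|[y_{\l_j},y_{\mu_j}](0)|=|\l_j-\mu_j|\,|(y_{\l_j},y_{\mu_j})|\le C\,\Bigl|\Bigl(y_{\l_j},\frac{y_{\mu_j}}{\|y_{\mu_j}\|}\Bigr)\Bigr| .
\]
The right-hand side tends to zero, because the vectors $y_{\mu_j}/\|y_{\mu_j}\|$ are orthonormal. This contradiction proves the first assertion. The second follows, since a nonempty relatively open subset of $\Sigma$ is not meagre.
\end{proof}

The hypothesis of Theorem \ref{rec} holds for every Bohr almost periodic $q$. By Poincar\'e's recurrence theorem it also holds for almost every sample of a stationary process with locally square integrable paths. On intervals contained in $\Sigma$ the meagreness is already known, without any recurrence \cite{DMS,Gor}. The point of Theorem \ref{rec} is that it also covers Cantor spectra.

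\end{document}
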